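# Self-adjoint Hecke symmetries of type GL(m|n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, in every dimension, the self-adjoint Hecke symmetries with parameter $q\ne1$ whose $R$-symmetric and $R$-skewsymmetric algebras have subexponential growth. Each of them is a multiparameter Perk–Schultz matrix in which some pairs of consecutive basis vectors carry an eight-vertex block, and the parameters form a complete invariant. The proof rests on a splitting criterion valid for all self-adjoint Hecke symmetries. We also answer a finiteness question of Shishmarov and Skryabin in the negative.

## Introduction

A Hecke symmetry $R$ on a vector space $V$ gives rise to two quadratic algebras $\mathbb S(V,R)$, $\Lambda(V,R)$ and to a quantum matrix semigroup [7]. The analogs of the general linear groups and supergroups correspond to the symmetries for which both algebras grow polynomially. These are known in dimension 2 from the work of Hietarinta [9], and the purely even ones in dimension 3 were studied by Ewen and Ogievetsky [5]. Skryabin [20] and Shishmarov and Skryabin [18] found all Hecke symmetries associated with the polynomial algebra in 3 indeterminates and with its twists. In arbitrary dimension one usually prescribes which matrix entries of $R$ may be nonzero, as in [14], [15], [17].

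In this paper we solve the classification problem in all dimensions, supergroups included, for symmetries that are self-adjoint with respect to a scalar product and have parameter $q\ne1$. Nothing is assumed about the shape of the matrix. Theorem 1.1 gives the full list. Besides the matrices of Perk and Schultz [17], it contains symmetries assembled from copies of an eight-vertex solution found in [9]. These are not equivalent to any diagonal twist of a standard matrix.

The closest earlier result is due to Neshveyev and Yamashita [16], who classified the non-Kac compact quantum groups of $SU(n)$ type. Their work contains, in substance, the purely even case of Theorem 1.1. It uses Poisson boundaries of rigid $C^*$-tensor categories and does not apply to $GL(m|n)$ with $mn\ne0$, whose representations are not completely reducible. Unitary Hecke symmetries have been studied up to the coarser equivalence given by braid group characters: see Lechner, Pennig and Wood [12] for $q=1$, and Lechner [11] and Galindo and Rowell [6] for the other $q$ on the unit circle.

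Our argument takes place in $\operatorname{End}V$. We attach to $R$ a positive linear map on this space and compute the growth of its iterates from the Hilbert series of $\mathbb S(V,R)$. When $q\ne1$, a multiple pole of that series produces a Jordan block for the leading eigenvalue. The Perron–Frobenius principle for positive maps [4] then forces $R$ to split. This criterion, Theorem 1.2, needs no growth condition. Sections 2 and 3 contain the proofs.

In section 4 we describe the equivalence classes and consider Question 4.5 of [18]. It asks whether a 3-dimensional Artin–Schelter regular algebra admits only finitely many inequivalent Hecke symmetries with a given parameter. We show that it may admit infinitely many. For self-adjoint symmetries with $q\ne1$, on the other hand, finiteness holds in every dimension.

Self-adjointness is used in an essential way, and we do not obtain a classification without it. The Cremmer–Gervais matrices [2], for example, lie outside our list.

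## 1. Gluing of Hecke symmetries and the main results

Let $V$ be a complex vector space of finite dimension $N$ with a positive definite Hermitian form. Its tensor powers carry the product forms, and we write $xy$ for $x\otimes y$. For $X\in\operatorname{End}V$ we denote by $X_i$ the operator acting as $X$ in the $i$th tensor factor. For an operator $R$ on $V\otimes V$, the operator $R_i$ acts in the factors $i$ and $i+1$. The partial trace over the $i$th factor is $\operatorname{Tr}_i$.

A *Hecke symmetry* with parameter $q\ne0$ is an operator $R$ on $V\otimes V$ such that
$$R_1R_2R_1=R_2R_1R_2,\qquad (R-q)(R+1)=0.\tag{1.1}$$
Two Hecke symmetries are *equivalent* if they are conjugate by an operator $\varphi\otimes\varphi$ with $\varphi\in GL(V)$. We do not require $\varphi$ to be unitary.

For $q\ne-1$ put $P=(R+1)/(q+1)$ and $\kappa=q/(q+1)^2$. The quadratic relation says that $P$ is idempotent, and the braid equation then becomes
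$$P_1P_2P_1-\kappa P_1=P_2P_1P_2-\kappa P_2.\tag{1.2}$$

If $R$ is self-adjoint and not scalar, then $q>0$. Indeed, $q$ is real and different from $-1$, and $P$ is an orthogonal projection. If $\kappa<0$, the two sides of (1.2) have the same images as $P_1$ and $P_2$. Then $P_1=P_2$, which makes $P$ scalar. From now on we assume that
$$q>0,\quad q\ne1,\qquad\text{and put}\quad v=\sqrt q,\quad \alpha=\frac{q-1}2,\quad\beta=\frac{q+1}2 .$$

The algebras $\mathbb S(V,R)$ and $\Lambda(V,R)$ are the factor algebras of the tensor algebra by the ideals generated by $\operatorname{Im}(R-q)$ and $\operatorname{Im}(R+1)$, respectively. Let $s_k=\dim\mathbb S_k(V,R)$ and $H(t)=\sum s_kt^k$. We use two known facts, valid whenever $q$ is not a root of unity. The Hilbert series of $\Lambda(V,R)$ is $1/H(-t)$ [7]. By a theorem of Phung Ho Hai [8] and Davydov [3],
$$H(t)=\frac{(1+b_1t)\cdots(1+b_nt)}{(1-a_1t)\cdots(1-a_mt)}\tag{1.3}$$
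for some positive real numbers $a_i,b_j$. Comparing the coefficients of $t$ gives $\sum a_i+\sum b_j=N$.

We say that $R$ has *type* $(m|n)$ if $H(t)=(1+t)^n/(1-t)^m$. In this case $m+n=N$. The symmetry $R$ has some type $(m|n)$ precisely when both algebras have subexponential growth. For the growth condition means that $a_i\le1$ and $b_j\le1$ for all $i,j$, while $\prod a_i$ and $\prod b_j$ are integers by Fatou's lemma on rational power series with integer coefficients.

Now we describe the list. Divide $\{1,\dots,N\}$ into consecutive *blocks* of length 1 or 2. Call the blocks of length 2 *long*, and mark each block of length 1 as *even* or *odd*. We call this a *marked partition*. Choose complex numbers $p_{ij}$, $i<j$, of absolute value 1 such that
$$\begin{aligned}&p_{ij}^2=1\ \text{ if $\{i,j\}$ is a block},\\ &p_{ij}^2\ \text{ depends only on the blocks containing $i$ and $j$.}\end{aligned}\tag{1.4}$$
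Let $x_1,\dots,x_N$ be an orthonormal basis of $V$. If $i<j$ lie in different blocks, put
$$R(x_jx_i)=vp_{ij}\,x_ix_j,\qquad R(x_ix_j)=(q-1)\,x_ix_j+vp_{ij}^{-1}\,x_jx_i.\tag{1.5}$$
If $\{i\}$ is a block, put
$$R(x_i^2)=q\,x_i^2\ \text{ if it is even},\qquad R(x_i^2)=-x_i^2\ \text{ if it is odd}.\tag{1.6}$$
If $\{i,j\}$ is a long block, $j=i+1$, put
$$\begin{aligned}R(x_i^2)&=(\alpha+v)\,x_i^2+\alpha\,x_j^2,&\qquad R(x_ix_j)&=\alpha\,x_ix_j+\beta p_{ij}\,x_jx_i,\\ R(x_j^2)&=\alpha\,x_i^2+(\alpha-v)\,x_j^2,&R(x_jx_i)&=\alpha\,x_jx_i+\beta p_{ij}\,x_ix_j.\end{aligned}\tag{1.7}$$
An operator given by (1.5)–(1.7) is said to be in *normal form*. When there are no long blocks it is a multiparameter Perk–Schultz matrix. Our main result is

**Theorem 1.1.** *Let $q>0$ and $q\ne1$.*

*(i) Every operator in normal form is a self-adjoint Hecke symmetry. Its type is $(m|n)$, where $m$ is the number of even and long blocks, and $n$ is the number of odd and long blocks.*

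*(ii) Let $R$ be a self-adjoint Hecke symmetry with parameter $q$ such that $\mathbb S(V,R)$ and $\Lambda(V,R)$ have subexponential growth. Then $R$ is in normal form with respect to some orthonormal basis.*

*(iii) Two normal forms are equivalent if and only if they have the same marked partition and the same numbers $p_{ij}$.*

Let $V=U\oplus W$ be an orthogonal decomposition, and let $R'$, $R''$ be self-adjoint Hecke symmetries on $U$, $W$ with parameter $q$. Given a unitary map $C:W\otimes U\to U\otimes W$, define $R$ to be $R'$ on $U\otimes U$, to be $R''$ on $W\otimes W$, and by
$$Rw=v\,Cw,\qquad R(Cw)=(q-1)\,Cw+v\,w\qquad(w\in W\otimes U)\tag{1.8}$$
on the remaining summands. This operator is self-adjoint and satisfies the quadratic relation. We say that it is *glued* from $R'$ and $R''$. The construction goes back to Gurevich [7] and to Majid and Markl [13].

**Theorem 1.2.** *Let $R$ be any self-adjoint Hecke symmetry with parameter $q>0$, $q\ne1$. Suppose that in (1.3) the largest of the $a_i$ or the largest of the $b_j$ occurs more than once. Then $R$ is glued from Hecke symmetries on two nonzero subspaces.*

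Replacing $R$ by $-q^{-1}R$ changes $q$ to $q^{-1}$ and interchanges the two algebras. It takes gluings to gluings. It also takes normal forms to normal forms: one changes the signs of the $p_{ij}$, interchanges the marks even and odd, and transposes the two basis vectors in each long block. It therefore suffices to prove both theorems for $q>1$.

## 2. Invariant subspaces and partial traces

In this section $R$ is a self-adjoint Hecke symmetry with parameter $q>1$. Call a subspace $U\subset V$ *invariant* if $R(V\otimes U)\subset U\otimes V$. Call $R$ *irreducible* if $0$ and $V$ are the only invariant subspaces.

**Lemma 2.1.** *Let $W=U^\perp$. The subspace $U$ is invariant if and only if $R(W\otimes V)\subset V\otimes W$. In this case $R$ is glued from its restrictions to $U\otimes U$ and $W\otimes W$.*

*Proof.* Since $R$ is invertible, the two inclusions are equivalent to the equalities
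$$R(V\otimes U)=U\otimes V,\qquad R^{-1}(V\otimes W)=W\otimes V.$$
As $R$ is self-adjoint, each equality is obtained from the other by taking orthogonal complements.

Suppose that they hold. Then $R(W\otimes U)\subset(U\otimes V)\cap(V\otimes W)=U\otimes W$. We have $R(U\otimes U)\subset U\otimes V$ and $R^{-1}(U\otimes U)\subset V\otimes U$. Since $R=(q-1)+qR^{-1}$, it follows that $U\otimes U$ is stable under $R$. The same argument applies to $W\otimes W$.

For $w\in W\otimes U$ the vector $Rw$ is orthogonal to $w$, so
$$\|Rw\|^2=\langle R^2w,w\rangle=q\|w\|^2 .$$
Thus $v^{-1}R$ restricts to a unitary map $C:W\otimes U\to U\otimes W$. The second formula in (1.8) follows from the quadratic relation. $\square$

Let $\tau$ be the flip, and put $R^{\rm op}=\tau R\tau$. This is a self-adjoint Hecke symmetry whose symmetric algebra is opposite to $\mathbb S(V,R)$. If $R$ is glued from $R'$ and $R''$ by means of $C$, then $R^{\rm op}$ is glued from $R''^{\,\rm op}$ and $R'^{\,\rm op}$, in this order, by means of $\tau C\tau$.

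**Lemma 2.2.** *An operator glued from $R'$ and $R''$ by means of $C$ satisfies the braid equation if and only if*
$$\begin{aligned}R'_1\,C_2C_1&=C_2C_1\,R'_2&&\text{on }W\otimes U\otimes U,\\ R''_2\,C_1C_2&=C_1C_2\,R''_1&&\text{on }W\otimes W\otimes U.\end{aligned}\tag{2.1}$$

*Proof.* Up to the factor $q$, these identities are the restrictions of the braid equation to the indicated subspaces.

Conversely, assume the first identity. Identify $W\otimes U\otimes U$ and $U\otimes W\otimes U$ with $U\otimes U\otimes W$ by means of $C_2C_1$ and $C_2$. Write $\rho$ for the operator $R'_1$ on the last space. On the sum of the three spaces we have
$$R_1=\begin{pmatrix}0&v&0\\ v&q-1&0\\0&0&\rho\end{pmatrix},\qquad R_2=\begin{pmatrix}\rho&0&0\\0&0&v\\0&v&q-1\end{pmatrix}.$$
All entries of $R_1R_2R_1-R_2R_1R_2$ vanish identically except the last one. That entry equals $(q-1)(\rho-q)(\rho+1)=0$.

The summands with two factors $W$ are treated by passing to $R^{\rm op}$. $\square$

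Define two linear maps from $\operatorname{End}V$ to itself:
$$\Psi(X)=\operatorname{Tr}_2(RX_2),\qquad\Theta(X)=\operatorname{Tr}_2(RX_2R).$$
The second is modelled on Sklyanin's double-row transfer matrices [19]. Let $K(R)$ be the linear span of the operators $\Psi^k(1)$, $k\ge0$, and put
$$G(t)=\sum_{k\ge0}\operatorname{Tr}\bigl(\Psi^k(1)\bigr)\,t^k .$$
The next lemma is a form of the quantum Newton identities [10].

**Lemma 2.3.** *We have $\;1+(q-1)\,t\,G(t)=H(qt)/H(t)$.*

*Proof.* Put $[k]=1+q+\dots+q^{k-1}$. Let $e_k$ be the orthogonal projection of $V^{\otimes k}$ onto $\bigcap_i\operatorname{Ker}(R_i-q)$. Its kernel is the degree $k$ part of the ideal defining $\mathbb S(V,R)$, so $\operatorname{Tr}e_k=s_k$. It is the image of the symmetrizer of the Hecke algebra, whence
$$[k]\,e_k=e_{k-1}(1+R_{k-1}+R_{k-1}R_{k-2}+\dots+R_{k-1}\cdots R_1).$$
Multiplying on the right by $e_{k-1}$, we get
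$$[k]\,e_k=e_{k-1}+[k-1]\,e_{k-1}R_{k-1}e_{k-1}.\tag{2.2}$$
Put $f_k(X)=\operatorname{Tr}(e_kX_k)$. Since $X_k$ commutes with $e_{k-1}$, identity (2.2) gives
$$[k]\,f_k(X)=s_{k-1}\operatorname{Tr}X+[k-1]\,f_{k-1}\bigl(\Psi(X)\bigr).$$
Iterating this, starting from $X=1$, we obtain
$$[k]\,s_k=\sum_{j=0}^{k-1}s_{k-1-j}\operatorname{Tr}\Psi^j(1).$$
Multiply by $(q-1)t^k$ and sum over $k$. The result is $H(qt)-H(t)=(q-1)\,t\,G(t)H(t)$. $\square$

**Lemma 2.4.** *The maps $\Theta$ and $\Psi$ commute, and $\Theta=qN+(q-1)\Psi$ on $K(R)$.*

*Proof.* Write $\operatorname{Tr}_{23}$ for the partial trace over the last two factors of $V^{\otimes3}$. Then
$$\begin{aligned}\Theta(\Psi(X))&=\operatorname{Tr}_{23}(R_1R_2X_3R_1)=\operatorname{Tr}_{23}(R_1R_2R_1X_3)\\&=\operatorname{Tr}_{23}(R_2R_1R_2X_3)=\operatorname{Tr}_{23}(R_1R_2X_3R_2)=\Psi(\Theta(X)).\end{aligned}$$
Here $R_2$ can be moved cyclically because it acts only in the traced factors. The quadratic relation gives
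$$\Theta(1)=\operatorname{Tr}_2(R^2)=qN+(q-1)\Psi(1).$$
Applying $\Psi^k$ to this equality proves the second assertion. $\square$

**Lemma 2.5.** *If $R$ is irreducible, there are positive numbers $\lambda,c,c'$ such that*
$$c\,\lambda^k\le\operatorname{Tr}\Theta^k(1)\le c'\lambda^k\qquad\text{for all }k\ge0.$$

*Proof.* Since $R$ is self-adjoint and invertible, $\Theta$ takes nonzero positive semidefinite operators to operators of the same kind. Apply Brouwer's theorem to the map $X\mapsto\Theta(X)/\operatorname{Tr}\Theta(X)$ on the positive semidefinite operators of trace 1. We obtain a nonzero $X\ge0$ with $\Theta(X)=\lambda X$ and $\lambda>0$.

Let $U=\operatorname{Im}X$, and let $y_1,\dots,y_N$ be an orthonormal basis of $V$. For $w\perp U$ we have
$$0=\langle\Theta(X)w,w\rangle=\sum_j\bigl\langle X_2R(wy_j),\,R(wy_j)\bigr\rangle .$$
Every term is nonnegative, so $R(w\otimes V)$ lies in $\operatorname{Ker}X_2=V\otimes U^\perp$. By Lemma 2.1 the subspace $U$ is invariant, and hence $U=V$.

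Thus $X$ is positive definite. Normalize it to have trace 1, and choose $c,c'>0$ with $cX\le1\le c'X$. Now apply $\Theta^k$ and take traces. $\square$

*Proof of Theorem 1.2.* By Lemma 2.1 it suffices to show that the largest $a_i$ and the largest $b_j$ are not repeated when $R$ is irreducible.

Suppose that $m\ge1$, and let $a$ be the largest $a_i$, occurring $d$ times. By (1.3),
$$\frac{H(qt)}{H(t)}=\prod_i\frac{1-a_it}{1-qa_it}\ \prod_j\frac{1+qb_jt}{1+b_jt}.\tag{2.3}$$
By Lemma 2.3, every pole of $G$ has the form $1/\mu$ with $\mu=qa_i$ or $\mu=-b_j$. As $q>1$, no numerator in (2.3) vanishes at $1/(qa)$. So $G$ has a pole of order exactly $d$ at this point.

By Lemma 2.4,
$$\Gamma(z):=\sum_{k\ge0}\operatorname{Tr}\bigl(\Theta^k(1)\bigr)z^k=\frac1{1-qNz}\;G\Bigl(\frac{(q-1)z}{1-qNz}\Bigr).$$
A pole $1/\mu$ of $G$ gives a pole of $\Gamma$ of the same order at $1/(qN+(q-1)\mu)$. The only other possible pole is $1/(qN)$. All these numbers are positive because $b_j\le N$. The smallest is $z_0=1/(qN+(q-1)qa)$, where the order is $d$.

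Lemma 2.5 shows that $\Gamma$ has radius of convergence $1/\lambda$, so $z_0=1/\lambda$. It also gives $\Gamma(z)\le c'/(1-\lambda z)$ for $0\le z<z_0$. Hence $d=1$.

The operator $R^\sharp=-qR^{-1}=(q-1)-R$ is a self-adjoint Hecke symmetry with the same parameter, and $\mathbb S(V,R^\sharp)=\Lambda(V,R)$. By Lemma 2.1 its invariant subspaces are the orthogonal complements of those of $R$. So $R^\sharp$ is irreducible too, and the preceding argument applied to $R^\sharp$ proves the assertion about the $b_j$. $\square$

For $q=1$ the map $\Theta$ is scalar on $K(R)$, and this argument gives no information.

The last lemma of this section controls the gluing maps.

**Lemma 2.6.** *Suppose that $R$ is glued from $R'$ and $R''$ by means of $C$. Then*
$$\begin{aligned}C(1\otimes X)&=(X\otimes1)\,C&&\text{for }X\in K(R'),\\ C(Y\otimes1)&=(1\otimes Y)\,C&&\text{for }Y\in K(R''^{\,\rm op}).\end{aligned}$$

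*Proof.* The second assertion is the first one for $R^{\rm op}$. Let $d=\dim W$, let $\Psi'$ be the map $\Psi$ attached to $R'$, and put
$$\Phi(X)=d^{-1}\operatorname{Tr}_2\bigl(C(1\otimes X)C^{-1}\bigr),\qquad X\in\operatorname{End}U .$$
A partial trace is unchanged by conjugation in the traced factors. Using this and (2.1), we get
$$\begin{aligned}d\,\Phi(\Psi'(X))&=\operatorname{Tr}_{23}\bigl(C_1R'_2X_3C_1^{-1}\bigr)=\operatorname{Tr}_{23}\bigl(C_2C_1R'_2X_3C_1^{-1}C_2^{-1}\bigr)\\&=\operatorname{Tr}_{23}\bigl(R'_1C_2X_3C_2^{-1}\bigr)=d\,\Psi'(\Phi(X)).\end{aligned}$$
Since $\Phi(1)=1$, it follows that $\Phi$ fixes every $X\in K(R')$.

For such $X$ consider the operators $C(1\otimes X)C^{-1}$ and $X\otimes1$. Both have squared Hilbert–Schmidt norm $d\,\|X\|^2$. Their scalar product is $d\operatorname{Tr}(\Phi(X)X^*)=d\,\|X\|^2$. Hence they are equal. $\square$

## 3. The classification

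We keep the assumption $q>1$ and begin with dimension 2. Let $x,y$ be an orthonormal basis, and let $Z$ be the operator with $Zx=x$, $Zy=-y$. For $0<\theta\le\pi/4$ and $\varepsilon=\pm1$ let $P$ be the orthogonal projection onto
$$S=\operatorname{span}\bigl(\cos\theta\,x^2+\sin\theta\,y^2,\ \ xy+\varepsilon\,yx\bigr).\tag{3.1}$$
With $c=\cos2\theta$ we have
$$\operatorname{Tr}_1P=\operatorname{Tr}_2P=1+\tfrac c2Z,\qquad\operatorname{Tr}_1(Z_1P)=\operatorname{Tr}_2(Z_2P)=\tfrac c2 .$$
Therefore on $V^{\otimes3}$
$$\operatorname{Tr}(P_1P_2)=2+c^2/2,\qquad\operatorname{Tr}(P_1P_2Z_1Z_2Z_3)=0.\tag{3.2}$$
If $c^2=4\kappa$, then $\cos2\theta=v/\beta$ and $\sin2\theta=\alpha/\beta$. In this case $(q+1)P-1$ is the operator (1.7) with $p_{ij}=\varepsilon$.

**Lemma 3.1.** *The operator (1.7) is an irreducible Hecke symmetry.*

*Proof.* Let $M_\pm$ be the eigenspaces of $Z_1Z_2Z_3$. Each has dimension 4, and $P_1$, $P_2$ restrict to projections of rank 2 on it.

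Choose $\gamma,\delta$ with $\gamma^2=\cos\theta$ and $\delta^2=\varepsilon\sin\theta$. Put $f=\gamma x+\delta y$ and $g=\gamma x+\varepsilon\delta y$. Then $fg$ and $gf$ lie in $S$, so $fgf$ is fixed by $P_1$ and $P_2$. It has nonzero components in both $M_+$ and $M_-$. The space $S^\perp$ is spanned by $\sin\theta\,x^2-\cos\theta\,y^2$ and $xy-\varepsilon yx$, and the same construction applies to it. So each $M_\pm$ contains a common fixed vector and a common null vector of $P_1$ and $P_2$. Identity (1.2) holds on these vectors.

On the plane in $M_\pm$ orthogonal to them, $P_1$ and $P_2$ are projections of rank 1. By (3.2) the trace of their product is $c^2/4=\kappa$. Hence both sides of (1.2) vanish on this plane.

The space $S$ contains two nonproportional decomposable tensors, $fg$ and $(Zf)(Zg)$. Suppose that a symmetry is glued from two lines and has a 2-dimensional $q$-eigenspace. By (1.8) this eigenspace is spanned by one of $x^2$, $y^2$ and a tensor $\gamma'xy+\delta'yx$ with $\gamma'\delta'\ne0$, for a suitable basis $x,y$. It contains only one line of decomposable tensors. So (1.7) is irreducible by Lemma 2.1. $\square$

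The next lemma could be extracted from Hietarinta's list [9]. We give a direct proof, whose case distinction is that of Tsirelson [21].

**Lemma 3.2.** *Every irreducible self-adjoint Hecke symmetry of type $(1|1)$ has the form (1.7) in a suitable orthonormal basis.*

*Proof.* Let $S=\operatorname{Im}P$. Both $S$ and $(S\otimes V)\cap(V\otimes S)$ have dimension 2. Formula (2.2) for $k=3$ reads $P_1P_2P_1-\kappa P_1=(1-\kappa)e_3$. Taking traces, we get
$$\operatorname{Tr}\bigl((\operatorname{Tr}_1P)(\operatorname{Tr}_2P)\bigr)=\operatorname{Tr}(P_1P_2)=2+2\kappa.\tag{3.3}$$
The determinant is a quadratic form on $V\otimes V$ whose zeros are the decomposable tensors. We consider the rank of its restriction to $S$.

*Rank 0.* Here $S=f\otimes V$ or $S=V\otimes f$ for some $f$. The left side of (3.3) is then 2, a contradiction.

*Rank 1.* Here $S=\operatorname{span}(fg,\ fg'+f'g)$, where $f,f'$ and $g,g'$ are bases of $V$. The only decomposable tensors in $S$ are the multiples of $fg$. An element $fgu+(fg'+f'g)u'$ of $S\otimes V$ lies in $V\otimes S$ if and only if $gu'\in S$ and $gu+g'u'\in S$. If $g$ were not proportional to $f$, this would force $u'=u=0$. So $g$ is proportional to $f$, and in a suitable orthonormal basis
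$$S=\operatorname{span}(x^2,\ \gamma\,xy+\delta\,yx),\qquad|\gamma|^2+|\delta|^2=1.$$
Now (3.3) gives $|\gamma\delta|^2=\kappa$, so one of $|\gamma|^2$, $|\delta|^2$ equals $1/(q+1)$. If it is $|\delta|^2$, then $R(yx)\in\mathbb C\,xy$, and $\mathbb Cx$ is invariant. If it is $|\gamma|^2$, then $R(xy)\in\mathbb C\,yx$, and $\mathbb Cy$ is invariant. Both cases contradict irreducibility.

*Rank 2.* Here $S=\operatorname{span}(fg,\ f'g')$, where $f,f'$ and $g,g'$ are bases. The only decomposable tensors in $S$ are the multiples of these two. An element $fgu+f'g'u'$ lies in $V\otimes S$ if and only if $gu\in S$ and $g'u'\in S$. Since such elements form a space of dimension 2, each of $g,g'$ is proportional to $f$ or to $f'$. Thus
$$S=\operatorname{span}(ff,\ f'f')\qquad\text{or}\qquad S=\operatorname{span}(ff',\ f'f).$$
We may take $f,f'$ to be unit vectors with $\langle f,f'\rangle\ge0$. Then $f=\gamma x+\delta y$ and $f'=\gamma x-\delta y$ for an orthonormal basis $x,y$ and real numbers $\gamma\ge\delta>0$. In the first case $S$ has the form (3.1) with $\varepsilon=1$. In the second case it has this form with $\varepsilon=-1$ after $y$ is multiplied by $\sqrt{-1}$. Comparing (3.2) with (3.3) gives $c^2=4\kappa$. $\square$

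*Proof of Theorem 1.1(i).* Let $\zeta$ be an invertible diagonal operator. Since $\alpha\ne0$, formulas (1.5)–(1.7) show that
$$\begin{gathered}\zeta\otimes\zeta\text{ commutes with a normal form if and only if}\\ \zeta^2\text{ is scalar on each long block.}\end{gathered}\tag{3.4}$$

We argue by induction on the number of blocks. A single block gives a Hecke symmetry by Lemma 3.1 or trivially. Let $W$ be spanned by the last block and $U$ by the others. Then $R$ is glued from two normal forms $R'$, $R''$ by means of the map
$$C(x_jx_i)=p_{ij}\,x_ix_j,\qquad x_i\in U,\ x_j\in W.\tag{3.5}$$
Define diagonal operators $\zeta_j$ on $U$ and $\eta_i$ on $W$ by $\zeta_jx_i=p_{ij}x_i$ and $\eta_ix_j=p_{ij}x_j$. Conditions (2.1) say that each $\zeta_j\otimes\zeta_j$ commutes with $R'$ and each $\eta_i\otimes\eta_i$ commutes with $R''$. By (3.4) this is equivalent to the second condition in (1.4) for the indices $i,j$ in question. So Lemma 2.2 applies.

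In both $\mathbb S(V,R)$ and $\Lambda(V,R)$, each $x_jx_i$ with $i<j$ is a multiple of $x_ix_j$. These algebras are therefore spanned by ordered monomials, and $R$ has some type $(m|n)$. The coefficient of $t^2$ in $H(t)$ is then $\binom N2+m$. By (1.5)–(1.7), the dimension of $\operatorname{Ker}(R-q)$ is $\binom N2$ plus the number of even and long blocks. This determines $m$, and $n=N-m$. $\square$

**Lemma 3.3.** *If $R$ is in normal form, then both $K(R)$ and $K(R^{\rm op})$ coincide with the algebra of all diagonal operators.*

*Proof.* By (3.4), $R$ commutes with $\sigma\otimes\sigma$ for every diagonal $\sigma$ with entries $\pm1$. Hence $\Psi$ commutes with conjugation by these $\sigma$, and $K(R)$ consists of diagonal operators.

On the other hand,
$$\frac{H(qt)}{H(t)}=\frac{(1-t)^m(1+qt)^n}{(1-qt)^m(1+t)^n}$$
is a fraction in lowest terms. By Lemma 2.3 the denominator of $G$ has degree $m+n=N$. This denominator divides the determinant of $1-t\Psi$ on $K(R)$. So $\dim K(R)\ge N$.

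The same reasoning applies to $R^{\rm op}$. $\square$

*Proof of Theorem 1.1(ii).* We use induction on $N$. The symmetry $R$ has some type $(m|n)$, so all $a_i$ and $b_j$ equal 1. If $R$ is irreducible, the proof of Theorem 1.2 gives $m\le1$ and $n\le1$. Then either $N=1$ and $R$ is given by (1.6), or Lemma 3.2 applies.

Otherwise $R$ is glued, by Lemma 2.1, from symmetries $R'$ and $R''$ on nonzero subspaces $U$ and $W$. The dimension of $\mathbb S_k(U,R')$ is that of the common $q$-eigenspace of the $R_i$ in $U^{\otimes k}$, so it is at most $s_k$. Similar bounds hold for $W$ and for the skewsymmetric algebras. By induction $R'$ and $R''$ are in normal form with respect to orthonormal bases of $U$ and $W$. Number the basis of $U$ first.

By Lemmas 2.6 and 3.3, the gluing map $C$ intertwines all diagonal operators on $U$ and all diagonal operators on $W$. Hence it has the form (3.5), with $|p_{ij}|=1$ because $C$ is unitary. As we saw in the proof of part (i), conditions (2.1) now amount to (1.4). Thus $R$ is in normal form. $\square$

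*Proof of Theorem 1.1(iii).* Let $R$ be in normal form, and let $V_1,\dots,V_r$ be the subspaces spanned by its blocks. The sums $V_1+\dots+V_l$ are invariant. We claim that there are no other nonzero invariant subspaces.

Take $y\in V_k$ and a linear form $\xi$ that vanishes on all blocks except $V_l$, where $k<l$. By (1.5),
$$(1\otimes\xi)\,R(yu)=(q-1)\,\xi(u)\,y\qquad\text{for all }u\in V.$$
Let $U\ne0$ be invariant, and let $V_l$ be the last block onto which $U$ has a nonzero projection. The displayed formula shows that $U$ contains every $V_k$ with $k<l$. The intersection $U\cap V_l$ is then nonzero and invariant for the restriction of $R$ to $V_l\otimes V_l$. It equals $V_l$ by Lemma 3.1. This proves the claim.

By Lemma 2.1, the nonzero subspaces $W$ with $R(W\otimes V)\subset V\otimes W$ are the sums $V_l+\dots+V_r$. Neither of the two chains depends on the scalar product. So an equivalence $\varphi$ between two normal forms maps the blocks of one onto the blocks of the other, preserving their order.

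For a long block, the partial trace $\operatorname{Tr}_2$ of (1.7) is the diagonal operator with entries $2\alpha+v$ and $2\alpha-v$. Hence $\varphi$ takes each basis vector to a multiple of the basis vector with the same index. Such a map does not change the coefficient of $x_i^2$ in $R(x_i^2)$, nor that of $x_ix_j$ in $R(x_jx_i)$. These coefficients determine the marks and the $p_{ij}$. $\square$

## 4. Equivalence classes and finiteness

Theorem 1.1 gives the following description of the set of equivalence classes.

**Corollary 4.1.** *Fix $q>0$, $q\ne1$. The equivalence classes of self-adjoint Hecke symmetries of type $(m|n)$ form a finite disjoint union of real tori. A marked partition of $\{1,\dots,N\}$ with $r$ blocks contributes $2^{\binom N2-\binom r2}$ tori of dimension $\binom r2$. Long blocks occur in some class if and only if $mn\ne0$.*

*Proof.* For two blocks of lengths $d$ and $d'$, the solutions of (1.4) form $2^{dd'-1}$ circles. Each long block gives one further choice of sign. $\square$

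Next we fix the $R$-symmetric algebra, as is done in [18] and [20].

**Corollary 4.2.** *Let $A$ be a graded algebra with Hilbert series $(1+t)^n/(1-t)^m$, and let $q>0$, $q\ne1$. There are only finitely many equivalence classes of self-adjoint Hecke symmetries with parameter $q$ such that $\mathbb S(V,R)\cong A$ as graded algebras.*

*Proof.* Fix a marked partition, and allow $p=(p_{ij})$ to be any solution of (1.4) in nonzero complex numbers. Formulas (1.5)–(1.7) define a space of relations $I(p)=\operatorname{Im}(R-q)$. It suffices to show that the set $\mathcal Z$ of those $p$ for which $I(p)$ lies in a given $GL(V)$-orbit is finite.

The set $\mathcal Z$ is locally closed. Let $\dot p$ be a tangent vector to it at a smooth point $p$. The corresponding variation of $I(p)$ is tangent to the orbit, so it is induced by some $X\in\operatorname{End}V$. The torus of operators that are scalar on each block fixes all the spaces $I(p)$. We may therefore replace $X$ by its invariant component under this torus, which is block diagonal.

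For $k<l$ the part of $I(p)$ in $V_l\otimes V_k+V_k\otimes V_l$ consists of the tensors $w-v^{-1}Cw$, where $w\in V_l\otimes V_k$ and $C$ is given by (3.5). The variation of $C$ induced by $X$ is
$$(X_1+X_2)\,C-C\,(X_1+X_2).$$
The image of $x_jx_i$ under this map has zero coefficient at $x_ix_j$. Hence $\dot p_{ij}=0$ whenever $i,j$ lie in different blocks. For a long block $\dot p_{ij}=0$ by (1.4). Thus $\mathcal Z$ has dimension 0. $\square$

Question 4.5 of [18] asks whether such finiteness holds, for every $q$ and without self-adjointness, when $A$ is a quadratic Artin–Schelter regular algebra of global dimension 3. A counterexample can be found among the twisted polynomial algebras considered there. It is a 3-dimensional version of the two-parameter Jordanian deformation of $GL_2$ [1].

**Proposition 4.3.** *Let $\Bbbk$ be a field of characteristic $\ne2$, and let $V$ be a vector space over $\Bbbk$ with basis $x_1,x_2,x_3$. Let $\zeta$ send $x_1$ to $x_1+x_2$ and fix $x_2,x_3$. The twisted polynomial algebra $\mathbb S(V)_\zeta$ is the $R$-symmetric algebra of a family of pairwise inequivalent Hecke symmetries with $q=1$, indexed by $\Bbbk^\times$.*

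*Proof.* We use [18, Proposition 4.1] in the case $q=1$. Consider the tensors $\omega\otimes g$ in which $\omega=f\wedge f'$ is a nonzero bivector and $g$ is a nonzero symmetric bilinear form with $g(f,f)\,g(f',f')=g(f,f')^2$. By that proposition, each such tensor fixed by $\zeta$ defines a Hecke symmetry with $q=1$ and with algebra $\mathbb S(V)_\zeta$. Two of these symmetries are equivalent if and only if the tensors are conjugate under some $\varphi\in GL(V)$ for which $\varphi\zeta\varphi^{-1}$ is a scalar multiple of $\zeta$.

Let $\xi$ be the first coordinate function. Take $\omega=x_1\wedge x_2$ and $g=\xi\otimes\xi$. The tensors $\lambda\,\omega\otimes g$, $\lambda\in\Bbbk^\times$, satisfy the conditions above.

Suppose that $\varphi$ carries one of them to another. Since $\zeta$ is unipotent, $\varphi$ commutes with $\zeta$, and hence with the rank one operator $\zeta-1:u\mapsto\xi(u)x_2$. So $\varphi x_2=cx_2$ and $\xi\circ\varphi=c\,\xi$ for a single scalar $c$. Also $\varphi$ preserves the plane spanned by $x_1,x_2$, whence $\varphi x_1\in cx_1+\Bbbk x_2$. Thus $\varphi$ multiplies $\omega$ by $c^2$ and $g$ by $c^{-2}$, and it fixes $\omega\otimes g$. Different values of $\lambda$ therefore give inequivalent symmetries. $\square$

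Formulas (1.5)–(1.7) make sense for complex $q$ and nonzero complex $p_{ij}$ subject to (1.4). We do not know whether the resulting operators account, up to degeneration, for all quantum general linear supergroups.

**Question 4.4.** *Let $R$ be a Hecke symmetry of type $(m|n)$, not assumed self-adjoint, whose parameter is not a root of unity. Does the closure of its equivalence class contain an operator given by (1.5)–(1.7) with complex $p_{ij}$?*
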